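\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\para}[1]{\par\medskip\refstepcounter{equation}%
  \noindent\textit{(\theequation) #1}\ }

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}
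\newcommand{\gr}{\operatorname{gr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\mi}{\mathrm{i}}

\begin{document}

\title{\textbf{The top Chern degree of the moduli of principal bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lim, Moreira and Pi filtered the cohomology of the moduli space of
stable vector bundles on a curve by the Chern degree of the tautological
classes, found the step at which the class of a point appears, and asked for
the answer for other structure groups. We show that it is $\dim M+(g-1)\ell$
for every compact moduli space $M$ of stable parabolic bundles of genus
$g\ge1$ with semi-simple structure group of rank $\ell$. We also show that the
symmetry of the filtration which they found in rank $2$ fails for every simple
group outside type $A$, in every genus $g\ge 2$.
\end{abstract}

\section*{Introduction}
Fix a complex semi-simple group $G$ of rank $\ell$ and a compact Riemann
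surface $\Sigma$ of genus $g\ge1$ with finitely many marked points. Let $M$ be
the moduli space of stable parabolic $G$-bundles of given topological type and
weights. We assume throughout that there are no strictly semi-stable bundles,
so that $M$ is a compact connected orbifold. This holds for generic weights,
and also for $\mathrm{PGL}(r)$-bundles of degree prime to $r$ with trivial
parabolic structure. Cohomology has rational coefficients.

The ring $H^*(M)$ is generated by the K\"unneth components of the
characteristic classes of the universal bundle, together with the
characteristic classes of the flags. A generator coming from a polynomial of
degree $k$ is said to have \emph{Chern degree} $k$. The monomials of total
Chern degree at most $k$ span the step $C_kH^*(M)$ of the \emph{Chern
filtration}, and the \emph{top Chern degree} is the least $k$ for which this
step contains the class of a point. Lim, Moreira and Pi \cite{lmp} showed that
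it is $(r+2)(r-1)(g-1)$ for vector bundles of rank $r$ with fixed determinant
of co-prime degree. They posed the problem of finding it for other groups
\cite[\S0.2]{lmp}. Here is the answer.

\begin{maintheorem}\label{main}
The top Chern degree of $M$ is $\dim M+(g-1)\ell$. For given topological type
and types of flags, the integrals of the monomials of this Chern degree do not
depend on the parabolic weights.
\end{maintheorem}

\noindent Call this degree $k_{\mathrm{top}}$. For vector bundles of rank $2$,
one of the main results of \cite{lmp} is the symmetry
\begin{equation}\label{symmetry}\tag{$*$}
\dim\gr^C_kH^m(M)=\dim\gr^C_{k_{\mathrm{top}}-k}H^{2\dim M-m}(M).
\end{equation}
Knowing $k_{\mathrm{top}}$, we can test this for the other groups.

\begin{maintheorem}\label{nodual}
If $G$ is simple and not of type $A$, then \eqref{symmetry} fails for every
$g\ge2$ and every choice of parabolic weights.
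\end{maintheorem}

To prove Theorem~\ref{main}, we write the integral of a monomial as the index
of a $K$-theory class twisted by a high power $\kappa$ of the polarisation.
The index formula of Teleman and Woodward \cite{tw,twnr} turns this into a sum
over a finite subgroup $F_\kappa$ of the maximal torus. After a correction to
the generators, the sum depends on $\kappa$ only through $F_\kappa$, a
character and an overall power of $\kappa$, whose exponent detects the Chern
degree. The inclusion $F_\kappa\subset F_{N\kappa}$ then expresses the
integral as a power of $N$ times an average of similar integrals, taken at
other parabolic weights (Theorem~\ref{average}). The averages are bounded, so
the integral vanishes when the exponent is negative. One integral with
exponent zero can be evaluated, and turns out to be a non-zero multiple of the
product of the exponents of $G$.

In \cite{lmp}, the case of vector bundles is extracted from the work of Earl
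and Kirwan on the Pontryagin ring \cite{ek}, which rests on the residue
formula of Jeffrey and Kirwan \cite{jk}. Moreira \cite{mor} proved the
vanishing statement for parabolic vector bundles by wall-crossing. Outside
type $A$, Gamse and Weitsman \cite{gw} proved vanishing results for products
of flag classes for $\mathrm{SO}(2n+1)$. Our non-vanishing monomial is the
analogue of the one used by Earl and Kirwan. The averaging identity is a
relative of Raabe's multiplication theorem for Bernoulli polynomials, and is
what one expects from Witten's expression of the integrals as multiple
Bernoulli series \cite{wit,sz,mei}. Those series diverge in the range that
concerns us, whereas all sums below are finite. The method sees only the
integrals. It does not give the dimensions of the graded pieces, and it leaves
open the conjecture of \cite{lmp} on their alternating sums.

\section{The Chern filtration}

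\para{Parabolic bundles.}\label{parabolic}
Let $T\subset G$ be a maximal torus, $W$ the Weyl group, $\Phi_+$ a system of
positive roots and $\frt_\bR$ the real span of the co-roots. At the marked
points $p_1,\dots,p_n$ we are given weights $\mu_j\in\frt_\bR$ with
$0\le\alpha(\mu_j)<1$ for $\alpha\in\Phi_+$. Since $\mu_j=0$ is allowed, we
may take $n\ge1$. Let $P_j\supset T$ be the parabolic subgroup whose roots are
those with $\beta(\mu_j)\le0$, and let $W_j$ be its Weyl group. Write $\frM$
for the stack of $G$-bundles of the chosen topological type, with a reduction
to $P_j$ (a \emph{flag}) at each $p_j$.

Let $E_Q$ be a reduction of such a bundle to a maximal parabolic subgroup $Q$.
At $p_j$, choose a maximal torus common to $E_Q$ and the flag. Its weights on
$\frg/\frq$ form a set $R_j$ of roots. The bundle is \emph{stable} if
\begin{equation}\label{pardeg}
\deg E_Q(\frg/\frq)-\sum\nolimits_j\sum\nolimits_{\beta\in R_j}\beta(\mu_j)>0
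\end{equation}
for all $E_Q$, and \emph{semi-stable} if the weak inequality holds. Under our
assumption, the stable bundles form a smooth proper Deligne--Mumford stack
$M=M_\mu\subset\frM$, of dimension $(g-1)\dim G+\sum_j\dim G/P_j$; see
\cite[\S9]{tel} and \cite{twpar}. Integrals are taken over this stack.

\para{Generators and their excess.}
An invariant polynomial $\varphi\in\bQ[\frt]^W$, homogeneous of degree $k>0$,
defines a class in $H^{2k}(\Sigma\times\frM)$. Its slant products with a
$1$-cycle $C$ and with $\Sigma$ are
\[
b_{\varphi,C}\in H^{2k-1}(\frM),\qquad f_\varphi\in H^{2k-2}(\frM).
\]
A polynomial $\psi\in\bQ[\frt]^{W_j}$ of degree $k$ defines a characteristic
class $\psi(x_j)\in H^{2k}(\frM)$ of the $j$th flag; for $\psi=\varphi$, this
is the slant product with a point. All these classes have Chern degree $k$. By
\cite{ab} and the Leray--Hirsch theorem, $H^*(\frM)$ is freely generated, over
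the ring of the $\psi(x_j)$, by the $b_{\varphi,C}$ and $f_\varphi$, with
$\varphi$ ranging over basic invariants and $C$ over a basis of $H_1(\Sigma)$.
The K\"unneth formula expresses the classes of any other $\varphi$ in terms of
these, with no change of Chern degree.

Give $\psi(x_j)$, $b_{\varphi,C}$ and $f_\varphi$ the \emph{excess} $0$,
$\frac12$ and $1$, respectively, and extend this additively to monomials. The
Chern degree of a monomial is then its excess plus half its cohomological
degree. So Theorem~\ref{main} is the following statement about \emph{top
monomials}, meaning those of cohomological degree $2\dim M$.

\begin{proposition}\label{three}
\emph{(i)} Top monomials of excess less than $(g-1)\ell$ have integral zero.

\noindent\emph{(ii)} The integrals of top monomials of excess $(g-1)\ell$ are
independent of $\mu$, for fixed $P_j$.

\noindent\emph{(iii)} One of the latter integrals is not zero.
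\end{proposition}

\begin{lemma}\label{reduce}
It suffices to prove Proposition~\ref{three} when $G$ is simple and simply
connected, all flags are full, and $\mu$ is rational and avoids any given
finite set of hyperplanes.
\end{lemma}

\begin{proof}
Move $\mu$ slightly, to a rational point $\mu'$ in general position. The
values of the left side of \eqref{pardeg} form a discrete set, and no bundle
is strictly semi-stable. Hence a bundle with full flags is $\mu'$-stable
exactly when the underlying bundle with $P_j$-flags is $\mu$-stable, and
$M_{\mu'}\to M_\mu$ is a bundle of flag varieties. Its relative Euler class is
a product of roots. This has excess zero and direct image $\prod|W_j|$, which
transfers (i) and (ii) from $M_{\mu'}$ to $M_\mu$. The direct image of any
polynomial in the $x_j$ is again such a polynomial, which transfers (iii).

Now let the flags be full. The stabiliser of the fundamental alcove in the
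extended affine Weyl group is isomorphic to $\pi_1G$, and lifts to the
normaliser of the Iwahori subgroup. It therefore acts on bundles with full
flags by Hecke modification at $p_1$, and permutes the topological types
transitively. The quantities \eqref{pardeg} are preserved if $\mu_1$ is moved
by the corresponding symmetry of the alcove. The modification does not alter
the bundle away from $p_1$. So it fixes the $b_{\varphi,C}$ and the $x_j$ for
$j>1$, while $x_1$ is transformed by an element of $W$. The change in
$f_\varphi$ is a difference class supported at $p_1$. By excision, it is a
characteristic class of the Iwahori torsor at $p_1$, that is, a polynomial in
$x_1$. Thus the filtration by excess is preserved, and we may assume that the
topological type is trivial.

Passing to the universal cover of $G$ now multiplies all integrals by a
non-zero constant. Finally, if $G$ is a product, then so is $M$, and both the
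excess and $\ell$ are additive.
\end{proof}

\para{Notation for the simply connected case.}\label{generic}
Until the end of \S\ref{level}, we make the assumptions of the lemma. Let
$\Lambda$ be the co-root lattice. The invariant form for which long roots have
square length $2$ identifies $\frt$ with its dual, and embeds $\Lambda$ in the
weight lattice $\Lambda^*$; call the index $z$. The value of the character
$e^\lambda$ at $t\in T$ is written $t^\lambda$.

Say that $\mu\in\frt_\bR^n$ is \emph{generic} if
\[
\alpha(\mu_j)\notin\bZ\qquad\text{and}\qquad
\varpi(w_1\mu_1+\dots+w_n\mu_n)\notin\bZ
\]
for all $j$, all roots $\alpha$, all fundamental weights $\varpi$ and all
$w\in W^n$. This condition is invariant under $W^n\ltimes\Lambda^n$. It also
passes from $\mu$ to $(\mu+\nu)/N$, for $\nu\in\Lambda^n$ and any integer
$N\ge1$.

Let $\frA$ be the open fundamental alcove. The roots of $\frg/\frq$ add up to
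a multiple of a Weyl conjugate of a fundamental weight, so the left side of
\eqref{pardeg} cannot vanish for generic $\mu\in\frA^n$. The generic points of
$\frA^n$ fall into finitely many chambers, on each of which $M_\mu$ is
constant.

\section{Integrals as indexes}

\para{$K$-theory classes.}
We identify virtual representations with their characters, and allow complex
coefficients. A representation $V$ of $G$ gives a vector bundle $E(V)$ on
$\Sigma\times\frM$. Let $E_pV$ be its restriction to a point, $E_CV$ its slant
product with a $1$-cycle, and $E_\Sigma V$ the direct image of
$E(V)\otimes K_\Sigma^{1/2}$. The Chern characters of these classes are the
three slant products of $\ch E(V)$. The flag at $p_j$ extends the definition
of $E_{p_j}$ to characters of $T$. The index of a product with odd factors
$E_{C_1}V'_1,\dots,E_{C_{2q}}V'_{2q}$ is obtained by taking the direct image
to $\Sigma^{2q}$ and integrating its Chern character over $\prod C_i$.

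Let $\cO(1)$ be the positive generator of the Picard group of the stack of
$G$-bundles. Its Chern class is $\theta=-f_\varphi$, where
$\varphi(\xi)=\frac12(\xi,\xi)$. With $h$ the dual Coxeter number, $\rho$ the
half-sum of the positive roots, and $\kappa$ an integer such that
$\kappa\mu_j\in\Lambda^*$ for all $j$, set
\[
\cL_{\kappa,\mu}=\cO(\kappa-h)\otimes
  \bigotimes\nolimits_jE_{p_j}(e^{\kappa\mu_j-\rho}).
\]
Up to a fixed line bundle, this is the $\kappa$th power of the polarisation of
$M_\mu$. We use the following comparison, which is the local cohomology
vanishing of \cite{tel} in the form given in \cite{tw} and \cite[\S2]{twnr}.

\begin{proposition}\label{stack}
Let $\mu\in\frA^n$ be generic and rational, and let $\cE$ be a polynomial in
the classes above. For large $\kappa$, the indexes of
$\cL_{\kappa,\mu}\otimes\cE$ over $\frM$ and over $M_\mu$ are equal.
\end{proposition}

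\noindent The fixed line bundle does not affect the argument given there. On
the unstable stratum with destabilising co-weight $\xi$, the polarisation has
weight $|\xi|^2$ in absolute value, and $|\xi|$ is bounded away from zero. The
weights of $\cE$ and of a fixed line bundle are $O(|\xi|^2)$, uniformly in the
stratum, so the factor $\kappa$ dominates them.

\para{A correction to the generators.}
Write $\partial_{\mu_j}$ for the derivative in the direction $\mu_j$, on
$\frt$ or on $T$, so that
$\partial_{\mu_j}e^\lambda=\lambda(\mu_j)e^\lambda$. Put
\[
f^\mu_\varphi=f_\varphi-\sum\nolimits_j(\partial_{\mu_j}\varphi)(x_j),\qquad
E^\mu_\Sigma V=E_\Sigma V-\sum\nolimits_jE_{p_j}(\partial_{\mu_j}V).
\]
Consider a top monomial
\begin{equation}\label{monomial}
D=\prod_{j=1}^n\psi_j(x_j)\cdot\prod_{i=1}^{2q}b_{\varphi'_i,C_i}\cdot
  \prod_{i=1}^{r}f_{\varphi_i},
\end{equation}
of excess $e=q+r$. Let $D^\mu$ be the result of replacing each $f_{\varphi_i}$
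by $f^\mu_{\varphi_i}$. Then $D^\mu-D$ is a combination of monomials of
smaller excess, with coefficients polynomial in $\mu$.

Choose characters $v_j$ of $T$, and $V'_i$, $V_i$ of $G$, whose Taylor series
at $1$ begin with $\psi_j$, $\varphi'_i$ and $\varphi_i$. This is possible
because every jet at $1\in T$ is the jet of a regular function, which we may
average over $W$ in the invariant case.

We also need a cut-off. Choose an integer $N_0$ divisible by the orders of the
automorphism groups of all stable bundles, in all chambers, and by the orders
of all finite intersections of kernels of roots. Fix a character $U$ of $G$
with $U(1)=1$, which vanishes to order greater than $\dim M$ at the other
$N_0$-torsion points of $T$.

\begin{lemma}\label{cutoff}
For every line bundle $L$ and every $\cE$ as in Proposition~\ref{stack},
\[
\Ind(M;L\otimes\cE\otimes E_pU)=
  \int_M\ch(L\otimes\cE\otimes E_pU)\,\mathrm{Td}(M).
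\]
In particular, the class
\[
\cE_D^\mu=E_pU\cdot\prod\nolimits_jE_{p_j}v_j\cdot
  \prod\nolimits_iE_{C_i}V'_i\cdot\prod\nolimits_iE^\mu_\Sigma V_i
\]
satisfies $\Ind(M;L\otimes\cE^\mu_D)=\int_MD^\mu$ for every $L$.
\end{lemma}

\begin{proof}
The orbifold Riemann--Roch theorem \cite{kaw,toen} gives the stated integral,
plus one term for each twisted sector. On such a sector, the automorphism acts
on the fibre at $p$ by a conjugate of some $N_0$-torsion point $t\neq1$ of
$T$. The integrand contains the twisted Chern character of $E_pU$, which is
the Taylor series of $U$ at $t$ evaluated on the Chern roots. This vanishes
for reasons of degree. For the second assertion, the lowest term of
$\ch\cE_D^\mu$ is $D^\mu$, which already has top degree.
\end{proof}

\section{Sums over the torus}

Let $F_\kappa=\exp(2\pi\mi\Lambda^*/\kappa)$. This is the group of those
$t\in T$ with $t^{\kappa\nu}=1$ for all $\nu\in\Lambda$, and its order is
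$z\kappa^\ell$. Let $F_\kappa^\reg$ be its subset of regular elements. Take
$V=\sum s_iV_i$, with formal variables $s_i$. Each $t\in T$ has a unique
formal deformation
\begin{equation}\label{deform}
t_s=t\exp\xi,\qquad \xi=\kappa^{-1}\nabla V(t_s).
\end{equation}
Set $H=1-\kappa^{-1}\mathrm{Hess}\,V$, a function on $T$ with values in
$\mathrm{End}(\frt)$. Given $1$-cycles $C_i$ and characters $V'_i$ of $G$,
let $\Pi$ be the Pfaffian of the skew matrix with entries
\[
\kappa^{-1}\,(C_i\cdot C_k)\,\bigl(\nabla V'_i,\,H^{-1}\nabla V'_k\bigr),
\qquad 1\le i,k\le 2q.
\]
Finally, let $\delta=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$, and for a
character $u$ of $T$ put
$A(u)(t)=\delta(t)^{-1}\sum_w\varepsilon(w)u(wt)$, where $\varepsilon$ is the
sign.

\begin{theorem}[Teleman--Woodward \cite{tw}, {\cite[\S3]{twnr}}]\label{index}
For $\kappa\ge h$ and characters $u_j$ of $T$, the index over $\frM$ of
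\[
\cO(\kappa-h)\cdot\prod\nolimits_jE_{p_j}(e^{-\rho}u_j)\cdot
  \prod\nolimits_iE_{C_i}V'_i\cdot\exp(E_\Sigma V)
\]
is
\[
\frac1{|W|}\sum_{t\in F_\kappa^\reg}
\left[\left(\frac{z\kappa^\ell\det H}{(-1)^{|\Phi_+|}\delta^2}\right)^{g-1}
\cdot\Pi\cdot\prod\nolimits_jA(u_j)\right](t_s).
\]
\end{theorem}

\noindent The factors $A(u_j)$ are the direct images along the flag varieties,
by the Borel--Weil--Bott theorem. In the references, the invariant form is
positive on the compact real form, and thus opposite to ours; this accounts
for the signs in \eqref{deform} and in $H$. The overall sign of $\Pi$ depends
on conventions for slant products and will play no role.

Here is the purpose of the correction $E^\mu_\Sigma$.

\begin{lemma}\label{shape}
For $D$ as in \eqref{monomial}, there are functions $\Psi_w$ on $T^\reg$,
indexed by $w\in W^n$ and independent of $\kappa$ and $\mu$, such that
\[
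\Ind(\frM;\cL_{\kappa,\mu}\otimes\cE^\mu_D)=
   \kappa^{(g-1)\ell-e}\,S_\kappa(\mu;v),
\]
where
\[
S_\kappa(\mu;v)=\sum_{t\in F_\kappa^\reg}\ \sum_{w\in W^n}
  \Psi_w(t)\prod\nolimits_j(w_jt)^{\kappa\mu_j}.
\]
This sum is defined for all $\mu\in(\Lambda^*/\kappa)^n$. For $w\in W^n$ and
$\nu\in\Lambda^n$, it satisfies
\begin{equation}\label{fold}
S_\kappa(w\mu+\nu;v)=\varepsilon(w)\,S_\kappa(\mu;w^{-1}v).
\end{equation}
\end{lemma}

\begin{proof}
The index is the coefficient of $s_1\cdots s_r$ in Theorem~\ref{index}, with
\[
u_j=e^{\kappa\mu_j}\cdot\exp(-\partial_{\mu_j}V)\cdot v_j
\]
and an extra factor $U$ in $u_1$. Since $V$ is Weyl invariant, \eqref{deform}
gives $\nabla V(w_jt_s)=\kappa\,w_j\xi$. Hence
\[
(w_jt_s)^{\kappa\mu_j}\cdot\exp\bigl(-\partial_{\mu_j}V(w_jt_s)\bigr)
 =(w_jt)^{\kappa\mu_j}.
\]
The term of the index formula labelled by $t$ and $w$ is therefore
$\prod_j(w_jt)^{\kappa\mu_j}$ times
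\[
\frac{\varepsilon(w)}{|W|}
\left[\left(\frac{z\kappa^\ell\det H}{(-1)^{|\Phi_+|}\delta^2}\right)^{g-1}
\frac{\Pi\cdot U}{\delta^n}\right](t_s)\cdot\prod\nolimits_jv_j(w_jt_s).
\]
This expression does not involve $\mu$. Now $t_s$, $H$ and $\kappa^q\,\Pi$
depend on $\kappa$ only through the ratios $s_i/\kappa$. So the coefficient of
$s_1\cdots s_r$ is $\kappa^{(g-1)\ell-q-r}$ times a function $\Psi_w(t)$ as
claimed. In \eqref{fold}, the invariance under $\Lambda^n$ holds by the
definition of $F_\kappa$, and the Weyl symmetry follows by re-labelling the
sum over $W^n$.
\end{proof}

\section{Multiplying the level}\label{level}

For a top monomial $D$ and generic $\mu\in\frA^n$, set
$I_D(\mu)=\int_{M_\mu}D^\mu$. The affine Weyl group permutes the alcoves
simply transitively, so we can extend $I_D$ to all generic points of
$\frt_\bR^n$ by the rule
\[
I_D(w\mu+\nu)=\varepsilon(w)\,I_{w^{-1}D}(\mu),\qquad
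w\in W^n,\ \nu\in\Lambda^n,
\]
where $W^n$ acts on the factors $\psi_j$ of $D$. We obtain a function on the
generic part of the torus $(\frt_\bR/\Lambda)^n$, which is polynomial on each
of finitely many chambers. In particular, \emph{$I_D$ is bounded}.

\begin{theorem}\label{average}
If $D$ has excess $e$, then for every generic $\mu$ and every $N\ge1$,
\[
I_D(\mu)=N^{\,e-(g-1)\ell}\cdot\frac1{N^{n\ell}}
  \sum_{\nu\in(\Lambda/N\Lambda)^n}I_D\Bigl(\frac{\mu+\nu}{N}\Bigr).
\]
\end{theorem}

\noindent Two of our three assertions follow at once.

\begin{proof}[Proof of (\ref{three}), parts (i) and (ii).]
If $e<(g-1)\ell$, the right side tends to zero as $N\to\infty$, so
$\int_{M_\mu}D^\mu=0$. Since $D-D^\mu$ has smaller excess, (i) follows by
induction on $e$. If $e=(g-1)\ell$, then $I_D(\mu)=\int_{M_\mu}D$ on $\frA^n$,
by (i). The right side is now a Riemann sum for the mean value of $I_D$ over
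the torus. It converges to that mean value, which does not depend on $\mu$.
\end{proof}

\begin{proof}[Proof of (\ref{average}).]
By continuity, we may take $\mu$ rational. Proposition~\ref{stack} and
Lemmas~\ref{cutoff} and~\ref{shape} give
\begin{equation}\label{exact}
I_D(\mu)=\kappa^{(g-1)\ell-e}\,S_\kappa(\mu;v)
\end{equation}
for generic $\mu\in\frA^n$ and all large $\kappa$ with $\kappa\mu$ integral.
By \eqref{fold}, the same holds in every alcove. The points $(\mu+\nu)/N$ are
generic by \S\ref{generic}, and there are finitely many of them modulo
$\Lambda^n$. So we can choose $\kappa$ such that \eqref{exact} holds at $\mu$,
and also at all these points with $N\kappa$ in place of $\kappa$.

The term labelled by $t\in F^\reg_{N\kappa}$ and $w$ in
$S_{N\kappa}((\mu+\nu)/N;v)$ is
\[
\Psi_w(t)\cdot\prod\nolimits_j(w_jt)^{\kappa\mu_j}\cdot
  \prod\nolimits_j(w_jt)^{\kappa\nu_j}.
\]
As a function of $\nu$, the last factor is a character of
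$(\Lambda/N\Lambda)^n$, which is trivial exactly when $t\in F_\kappa$.
Therefore the average over $\nu$ of $S_{N\kappa}((\mu+\nu)/N;v)$ is
$S_\kappa(\mu;v)$. Multiplying by $(N\kappa)^{(g-1)\ell-e}$ gives the theorem.
\end{proof}

\para{An integral at the critical excess.}
Let $\Delta$ be the product of the positive roots and $m_1,\dots,m_\ell$ the
exponents of $G$. The monomial in the next formula has top degree and excess
$(g-1)\ell$. The formula therefore proves part (iii) of
Proposition~\ref{three}, and completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{value}
For generic rational $\mu\in\frA^n$,
\[
\int_{M_\mu}\frac{\theta^{(g-1)\ell}}{((g-1)\ell)!}\,
  \Delta(x_1)^{2g-2}\prod_{j=1}^n\Delta(x_j)
=(-1)^{\ell+(g-1)|\Phi_+|}\,z^{g-1}\,|W|^{n-1}\,m_1\cdots m_\ell .
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{index} with $V=0$, with no odd factors, and with
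$u_1=e^{\kappa\mu_1}\delta^{2g-1}U$ and $u_j=e^{\kappa\mu_j}\delta$ for $j>1$.
All powers of $\delta$ cancel, and the index is
\begin{equation}\label{cancel}
(-1)^{(g-1)|\Phi_+|}\,\frac{(z\kappa^\ell)^{g-1}}{|W|}
\sum_{w\in W^n}\ \sum_{t\in F_\kappa^\reg}t^{\kappa\sigma_w}\,U(t),
\qquad \sigma_w=\sum\nolimits_jw_j\mu_j .
\end{equation}
For $R\subset\Phi_+$, let $T_R$ be the intersection of the kernels of the
roots in $R$. By inclusion and exclusion, the inner sum equals
\[
\sum_{R\subset\Phi_+}(-1)^{|R|}\sum_{t\in F_\kappa\cap T_R}
   t^{\kappa\sigma_w}\,U(t).
\]

Suppose that $R$ does not span $\frt$. Then it lies in a hyperplane spanned by
roots, so it is orthogonal to a Weyl conjugate $\varpi$ of a fundamental
weight. The element $\exp(2\pi\mi\varpi/\kappa)$ belongs to
$F_\kappa\cap T_R$. For a weight $\lambda$ of $U$, the character
$e^{\kappa\sigma_w+\lambda}$ takes on it the value
\[
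\exp2\pi\mi\bigl(\varpi(\sigma_w)+(\lambda,\varpi)/\kappa\bigr).
\]
As $\mu$ is generic, this differs from $1$ for large $\kappa$. Hence the sum
over the group $F_\kappa\cap T_R$ vanishes.

If $R$ spans $\frt$, then $T_R$ is finite. By the choice of $U$, only $t=1$
contributes, and its contribution is $1$. The inner sum in \eqref{cancel} is
thus the sum of $(-1)^{|R|}$ over the spanning sets. By Whitney's formula,
this is the constant term of the characteristic polynomial of the root
arrangement. That polynomial is $\prod_i(X-m_i)$ \cite{ot}. So \eqref{cancel}
equals $\kappa^{(g-1)\ell}$ times the right side of the proposition.

On the other hand, Proposition~\ref{stack} and Lemma~\ref{cutoff} identify the
index, for large $\kappa$, with
\[
\int_{M_\mu}e^{\kappa\omega}\,\Delta(x_1)^{2g-2}\prod\nolimits_j\Delta(x_j)
  \cdot(1+\cdots),\qquad \omega=\theta+\sum\nolimits_j\mu_j(x_j),
\]
where the omitted terms have positive degree and do not depend on $\kappa$.
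Comparing the coefficients of $\kappa^{(g-1)\ell}$ gives the stated formula
with $\omega$ in place of $\theta$. The difference has smaller excess, and
integrates to zero by part (i).
\end{proof}

\section{Consequences}

We return to a general semi-simple $G$ and to arbitrary flags. Poincar\'e
duality extends Theorem~\ref{main} to lower degrees, as it does for vector
bundles in \cite{lmp}.

\begin{corollary}
A monomial vanishes in $H^*(M)$ whenever its cohomological degree exceeds its
Chern degree by more than $\dim M-(g-1)\ell$.
\end{corollary}

\begin{proof}
The difference of the two degrees is non-negative on every generator. So the
product of our monomial with any monomial of complementary degree has Chern
degree less than $\dim M+(g-1)\ell$, and its integral is zero.
\end{proof}

\begin{corollary}
The characteristic number $\int_M\prod_i\ch_{k_i}(TM)$ vanishes unless at
least $(g-1)\ell$ of the $k_i$ are odd.
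\end{corollary}

\begin{proof}
In rational topological $K$-theory,
$TM=-E_\Sigma\frg+(g-1)E_p\frg+\sum_jE_{p_j}(\frg/\frp_j)$. The character of
$\frg$ is an even function on $\frt$, so $\ch_k(E_\Sigma\frg)=0$ for even $k$.
Thus $\ch_k(TM)$ has excess $0$ for even $k$, and at most $1$ for odd $k$.
\end{proof}

\para{Failure of the symmetry.}
Let $G$ be simple, and let $d$ be the least dimension of $G/Q$ for a proper
parabolic subgroup $Q$. Its values are
\[
\begin{array}{c|cccccccc}
G&A_\ell&B_\ell,C_\ell\ (\ell\ge2)&D_\ell\ (\ell\ge4)&G_2&F_4&E_6&E_7&E_8\\
\hline
d&\ell&2\ell-1&2\ell-2&5&15&16&27&57
\end{array}
\]
so that $d\ge\ell+1$ outside type $A$. We shall see that the first relations
in $H^*(M)$ then come too late for \eqref{symmetry} to hold. An obstruction to
the symmetry for certain degrees of vector bundles was noted in \cite{lmp}.

\begin{lemma}\label{codim}
The complement of $M$ in $\frM$ has codimension at least $(g-1)d+1$.
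\end{lemma}

\begin{proof}
A bundle outside $M$ has a reduction $E_Q$ for which the left side of
\eqref{pardeg} is negative. Let $a=\deg E_Q(\frg/\frq)$, and let $c_j$ be the
number of roots $\beta\in R_j$ with $\beta(\mu_j)>0$. Since all
$\beta(\mu_j)<1$, we get $a<\sum c_j$. By Riemann--Roch, the $Q$-bundles of
this degree form a stack of dimension $(g-1)\dim Q+a$. The $Q$-orbit of the
$j$th flag has codimension $\dim\frg/(\frq+\frp_j)=c_j$. So the bundles
admitting a reduction of this type have codimension at least
\[
(g-1)\dim G/Q-a+\sum\nolimits_jc_j\ \ge\ (g-1)d+1 .
\]
There are only countably many types, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nodual}]
Put $m=(g-1)\ell+1$. Since $g\ge2$ and $d\ge\ell+1$, we have $m\le(g-1)d$. By
Lemma~\ref{codim}, the restriction $H^{2m}(\frM)\to H^{2m}(M)$ is injective.
Let $\varphi$ be the quadratic invariant. Among the generators of $H^*(\frM)$,
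only $f_\varphi$ has equal Chern and cohomological degrees. As it is a free
generator, $f_\varphi^m$ is not a combination of monomials of smaller Chern
degree, on $\frM$ or on $M$. Therefore $\gr^C_{2m}H^{2m}(M)\ne0$.

By Theorem~\ref{main}, the piece matched with this one in \eqref{symmetry} has
cohomological degree $2(\dim M-m)$ and Chern degree
$k_{\mathrm{top}}-2m=\dim M-m-1$. A monomial of these degrees would have
excess $-1$. So that piece is zero, and \eqref{symmetry} fails.
\end{proof}

\begin{thebibliography}{TW3}
\small
\bibitem[AB]{ab} M.~F.~Atiyah and R.~Bott, The Yang--Mills equations over
Riemann surfaces. \emph{Phil. Trans. Roy. Soc. London A} \textbf{308} (1983).

\bibitem[EK]{ek} R.~Earl and F.~Kirwan, The Pontryagin rings of moduli spaces
of arbitrary rank holomorphic bundles over a Riemann surface. \emph{J. London
Math. Soc.} \textbf{60} (1999).

\bibitem[GW]{gw} E.~A.~Gamse and J.~Weitsman, Relations in the cohomology ring
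of the moduli space of flat $\mathrm{SO}(2n+1)$-connections on a Riemann
surface. Preprint.

\bibitem[JK]{jk} L.~C.~Jeffrey and F.~C.~Kirwan, Intersection theory on moduli
spaces of holomorphic bundles of arbitrary rank on a Riemann surface.
\emph{Ann. of Math.} \textbf{148} (1998).

\bibitem[K]{kaw} T.~Kawasaki, The Riemann--Roch theorem for complex
$V$-manifolds. \emph{Osaka J. Math.} \textbf{16} (1979).

\bibitem[LMP]{lmp} W.~Lim, M.~Moreira and W.~Pi, On the Chern filtration for
the moduli of bundles on curves. arXiv:2410.24008.

\bibitem[Me]{mei} E.~Meinrenken, Witten's formulas for intersection pairings
on moduli spaces of flat $G$-bundles. \emph{Adv. Math.} \textbf{197} (2005).

\bibitem[Mo]{mor} M.~Moreira, On the intersection theory of moduli spaces of
parabolic bundles. Preprint, 2025.

\bibitem[OT]{ot} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}.
Springer, 1992.

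\bibitem[S]{sz} A.~Szenes, Iterated residues and multiple Bernoulli
polynomials. \emph{Internat. Math. Res. Notices} (1998).

\bibitem[Te]{tel} C.~Teleman, The quantization conjecture revisited.
\emph{Ann. of Math.} \textbf{152} (2000).

\bibitem[TW1]{twpar} C.~Teleman and C.~Woodward, Parabolic bundles, products
of conjugacy classes and Gromov--Witten invariants. \emph{Ann. Inst. Fourier}
\textbf{53} (2003).

\bibitem[TW2]{twnr} C.~Teleman and C.~Woodward, The Newstead--Ramanan
conjecture for Chern classes. arXiv preprint, December 2005.

\bibitem[TW3]{tw} C.~Teleman and C.~Woodward, The index formula for the moduli
of $G$-bundles on a curve. \emph{Ann. of Math.} \textbf{170} (2009).

\bibitem[To]{toen} B.~To\"en, Th\'eor\`emes de Riemann--Roch pour les champs
de Deligne--Mumford. \emph{$K$-Theory} \textbf{18} (1999).

\bibitem[W]{wit} E.~Witten, Two dimensional gauge theories revisited.
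\emph{J. Geom. Phys.} \textbf{9} (1992).
\end{thebibliography}

\end{document}
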